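\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lhp}{\mathbb{P}}
\newcommand{\Rey}{\mathcal{R}}
\newcommand{\Rinc}{R_{\mathrm{inc}}}
\newcommand{\BMO}{\mathrm{BMO}^{-1}}
\newcommand{\Bes}[1]{B^{-1}_{\infty,#1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\heat}[1]{e^{#1\Delta}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Small Reynolds number at every scale]{Global existence and decay for the Navier-Stokes equations with small Reynolds number at every scale}
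\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For periodic incompressible flows in dimension $d\ge2$ we define a Reynolds number that never exceeds the $\BMO$ norm of the data divided by the viscosity, and can be arbitrarily smaller. When it is small, the solution is global and its H\"older norm decays monotonically. It is enough, for instance, that $\ell\,|u_0(x+\ell e_i)-u_0(x)|/\nu$ be uniformly small as $\ell$ runs over the dyadic scales. No $\Bes q$ norm with $q>2$ can take the place of this Reynolds number. For data small in such a norm, monotonicity fails, and in three dimensions an arbitrarily small force can cause blowup. If a Type I discretely self-similar singularity exists, no force is needed.
\end{abstract}
\maketitle

\section{Introduction}

An incompressible fluid of viscosity $\nu>0$ moves according to the Navier-Stokes equations
\begin{equation}\label{e:ns}
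\partial_t u+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\qquad \nabla\cdot u=0 .
\end{equation}
For mean zero data of period $L$, Iyer \cite{Iyer} showed that if $R=L\norm{u_0}_{k+1,\alpha}/\nu$ is small, then $\norm{u_T}_{k+1,\alpha}\le\norm{u_0}_{k+1,\alpha}$ at a suitable time $T$, so that the solution is global. He pointed out that his argument does not make the norm decrease in time.

The weakest classical smallness condition is that of Koch and Tataru \cite{KT}, in $\BMO$. This is commonly regarded as the largest critical space with a small data theory (see \cite{AF}). Large data are allowed when they are nearly two dimensional or the nonlinear term nearly cancels \cite{CG1,CG2,DZ}. For finite energy data on $\R^3$, the low frequencies need only be small in the larger space $\Bes\infty$ \cite{CE}. In $\Bes q$ with $q>2$ the equations are ill-posed \cite{BP,Germain,Yoneda}, and small rough data can have two solutions \cite{CLY}. The solutions in these examples are not shown to blow up. Blowup from large data under a smooth force was recently proved in \cite{OpenAI,LR}. As for monotonicity, Kato \cite{Kato} and Cannone and Planchon \cite{CP} found Lyapunov functions for small solutions among Sobolev and Besov norms of finite integrability.

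In this paper we weaken the Koch-Tataru condition on the torus, and prove that under the weaker condition the H\"older norm itself is a Lyapunov function. The idea is to split the data into layers with nested periods. Two layers cannot excite wavelengths longer than their common period, so the layers need only be small one at a time (Section \ref{s:global}). Monotonicity comes from a two-point maximum principle (Section \ref{s:decay}). We then show that the theorem does not extend to $\Bes q$ for any $q>2$ (Section \ref{s:sharp}). Finally, we give a critical space on $\R^d$ that has a small data theory and is not contained in $\BMO$ (Appendix \ref{s:space}).

\section{Notation and main results}\label{s:results}

We write $u_t=u(\cdot,t)$, and say that a function has period $\ell$ if it has this period in each coordinate. The H\"older norms are
\begin{gather*}
|f|_\alpha=\sup_{x\neq y\in\R^d}L^\alpha\frac{|f(x)-f(y)|}{|x-y|^\alpha},\\
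\norm f_{k,\alpha}=\sum_{|m|\le k}L^{|m|}\norm{D^mf}_\infty+\sum_{|m|=k}L^k|D^mf|_\alpha .
\end{gather*}
For $0<T\le\infty$ the Koch-Tataru norm is
\[
\norm u_{X_T}=\sup_{0<t\le T}\sqrt t\,\norm{u_t}_\infty+\sup_{x,\ r^2\le T}\Big(r^{-d}\int_0^{r^2}\!\!\int_{|y-x|<r}|u|^2\,dy\,dt\Big)^{1/2}.
\]
We set $\norm f_{\BMO_r}=\norm{\heat tf}_{X_{r^2}}$, and omit $r$ when $r=\infty$. The norm $\norm f_{\Bes q}$ is the $L^q(dt/t)$ norm of $\sqrt t\,\norm{\heat tf}_\infty$. Recall that $\Bes2\subset\BMO\subset\Bes\infty$.

A \emph{layering} of $u_0$ consists of lengths $L=L_0>L_1>\dots>L_J$, with $J\ge0$ and integer ratios $L_m/L_{m+1}$, and a decomposition $u_0=f_0+\dots+f_J$ in which $f_m$ is continuous, has mean zero and has period $L_m$. Our Reynolds number is
\begin{equation}\label{e:rey}
\Rey(u_0)=\frac1\nu\,\inf_{\text{layerings}}\ \max_{0\le m\le n\le J}2^{n-m}\norm{f_m}_{\BMO_{L_n}}.
\end{equation}

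\begin{theorem}\label{t:main}
Let $d\ge2$, $k\ge0$, $\alpha\in(0,1)$, and let $u_0\in C^{k+1,\alpha}$ be divergence free, of period $L$ and of mean zero. There are positive constants $C$, $R_0$, depending only on $d$, and $R_1=R_1(k,\alpha,d)\le R_0$, with the following properties.
\begin{enumerate}
\item If $\Rey(u_0)<R_0$, then the solution of \eqref{e:ns} is global, and for all $t>0$
\[
\norm{u_t}_{\Bes\infty}+\sqrt{\nu t}\,\norm{u_t}_\infty\le C\nu\,\Rey(u_0).
\]
\item If $\Rey(u_0)<R_1$, then $\norm{u_t}_{k+1,\alpha}$ is nonincreasing on $[0,\infty)$, and
\begin{equation}\label{e:rate}
\norm{u_t}_{k+1,\alpha}\le Ce^{-4\pi^2\nu t/L^2}\norm{u_0}_{k+1,\alpha}.
\end{equation}
\end{enumerate}
\end{theorem}

The hypothesis can be checked on velocity increments. With $\ell_j=2^{-j}L$, put
\[
\Rinc(u_0)=\sup_{j\ge1}\ \max_{1\le i\le d}\ \frac{\ell_j\,\norm{u_0(\cdot+\ell_je_i)-u_0}_\infty}{\nu}.
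\]

\begin{proposition}\label{p:compare}
We have $\Rey(u_0)\le\norm{u_0}_{\BMO}/\nu$ and $\Rey(u_0)\le C_d\,\Rinc(u_0)$.
\end{proposition}

\begin{remark}
Since $\Rinc\le R$, Theorem \ref{t:main} contains the theorem of \cite{Iyer} and supplies the missing monotonicity. In \cite{Iyer} the supremum in $|f|_\alpha$ is taken over one period cell, which gives an equivalent norm. The equivalence constant is absorbed by \eqref{e:rate} at the time $T=L/\norm{u_0}_{k+1,\alpha}$, where the exponential equals $e^{-4\pi^2/R}$. Shear flows show that the rate in \eqref{e:rate} is optimal.
\end{remark}

From now on $L=\nu=1$, which is achieved by passing to $(L/\nu)u(Lx,L^2t/\nu)$.

\begin{remark}
Theorem \ref{t:main} is strictly stronger than the Koch-Tataru criterion. Let $v_j$ be any smooth, divergence free, mean zero fields of period $1$ with $|v_j|\le1$, and let
\[
u_0(x)=\epsilon\sum_{j=0}^{J-1}2^jv_j(2^jx).
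\]
The terms with $j\ge l$ have period $2^{-l}$, so $\Rinc(u_0)\le2\epsilon$ for every $J$. If the $v_j$ all equal one eigenfunction of $\Delta$, the terms are orthogonal, and $\int_0^1\norm{\heat tu_0}_{L^2}^2\,dt\ge c\epsilon^2J$. Thus $\norm{u_0}_{\BMO}\ge c\epsilon\sqrt J$ is as large as we like. No symmetry or cancellation is required of the $v_j$.
\end{remark}

One would most like to replace $\Rey$ by the norm of $\Bes\infty$, the largest critical space. This is not possible. Fix $q\in(2,\infty]$. Call a divergence free, mean zero trigonometric polynomial $u_0$ \emph{$\epsilon$-small} if $\norm{u_0}_{\Bes q}<\epsilon$ and if, in addition, $u_0=f+g$ with $f,g$ of the same type and
\[
\Rinc(f)<\epsilon,\qquad \norm g_{\BMO}<\epsilon .
\]
Only the last part of the next theorem uses the following hypothesis.
\begin{itemize}
\item[(H)] There are $\lambda>1$, an orthogonal matrix $Q$, and a nonzero smooth mild solution $U$ of \eqref{e:ns} on $\R^d\times(-\infty,0)$ such that
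\[
U(x,t)=\lambda Q^{-1}U(\lambda Qx,\lambda^2t),\qquad |U(x,t)|\le \frac{C}{|x|+\sqrt{-t}} .
\]
\end{itemize}

\begin{theorem}\label{t:sharp}
Let $q\in(2,\infty]$, $\epsilon>0$, $k\ge1$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item For every $d\ge2$, some solution with $\epsilon$-small data satisfies $\norm{u_{t_1}}_{k+1,\alpha}>\epsilon^{-1}\norm{u_{t_0}}_{k+1,\alpha}$ at two times $0<t_0<t_1$.
\item For $d=3$, there are $\epsilon$-small data and a smooth, periodic, mean zero force $F$, supported in $0<t<\epsilon$ and with $\int\norm{F_t}_{k,\alpha}\,dt<\epsilon$, such that the forced solution becomes unbounded in finite time.
\item If \textup{(H)} holds, then some solution of the unforced equations with $\epsilon$-small data becomes unbounded in finite time.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus Theorem \ref{t:main} holds with a $\Bes q$ norm in place of $\Rey$ exactly when $q\le2$. It holds with either of the norms $\Rinc$ and $\norm\cdot_{\BMO}$, and with no norm dominated by both. So there is no weakest norm for this problem, which is why \eqref{e:rey} is not a norm. A force as in (2) does not destroy global existence when $\Rey$ is small (Remark \ref{r:force}).
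\end{remark}

\begin{remark}
Part (2) relies on the blowup theorem of \cite{OpenAI,LR}. Part (3) is conditional, and we do not prove unforced blowup outright. According to \cite[Section 1.3]{LR}, Alp\"oge and Buckmaster have announced unforced Type I blowup through a backward discretely self-similar profile. We have not verified that their profile satisfies (H).
\end{remark}

The norm $\Rinc$ singles out the coordinate axes and the dyadic scales. The Koch-Tataru space can also be left without breaking any symmetry.

\begin{theorem}\label{t:space}
There is a Banach space $Z\not\subset\BMO$ of tempered distributions on $\R^d$, whose norm is invariant under translations, rotations and all scalings $u_0\mapsto\lambda u_0(\lambda\,\cdot)$, such that every sufficiently small divergence free $u_0\in Z$ generates a global solution of \eqref{e:ns}. This solution is smooth for $t>0$, depends analytically on $u_0$, and satisfies $\sqrt t\,\norm{u_t}_\infty\le C\norm{u_0}_Z$.
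\end{theorem}

The usual argument for the maximality of $\BMO$ assumes that $\heat tu_0$ is locally square integrable up to $t=0$. This fails in $Z$.

\section{The mild formulation}\label{s:mild}

Let $\lhp$ be the Leray projection. A mild solution is a solution of
\begin{equation}\label{e:mild}
u_t=\heat tu_0+B(u,u)_t,\qquad B(u,v)_t=-\int_0^t\heat{(t-s)}\lhp\nabla\cdot(u_s\otimes v_s)\,ds .
\end{equation}
The kernel of $\heat t\lhp\nabla\cdot$ is bounded by $C(|x|+\sqrt t)^{-d-1}$, and its gradient by $C(|x|+\sqrt t)^{-d-2}$ (see \cite{Lem}). Hence
\begin{equation}\label{e:Binf}
\norm{B(u,v)_t}_\infty\le C\int_0^t(t-s)^{-1/2}\norm{u_s}_\infty\norm{v_s}_\infty\,ds .
\end{equation}
If $f$ and $F$ have period $\ell$ and $f$ has mean zero, then
\begin{equation}\label{e:gap}
\begin{gathered}
\norm{\heat tf}\le Ce^{-4\pi^2t/\ell^2}\norm f,\\
\norm{\heat t\lhp\nabla\cdot F}\le C(t^{-1/2}+\ell^{-1})e^{-4\pi^2t/\ell^2}\norm F .
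\end{gathered}
\end{equation}
These are $L^1$ bounds on periodic kernels, so they hold in $L^\infty$ and in each H\"older norm with $C=C(d)$.

We use the standard theory of bounded solutions \cite{GIM}. Bounded data have a unique bounded mild solution $S_tu_0$. It is smooth for $t>0$ and continues as long as it stays bounded. The domain of $S_t$ is open in $L^\infty$, and $S_t$ maps it continuously into every $C^j$, locally uniformly in $t>0$. If $u_0\in C^{k+1,\alpha}$, a contraction in that space gives $\norm{B(u,u)_t}_{k+1,\alpha}=O(\sqrt t)$. Therefore
\begin{equation}\label{e:t0}
\limsup_{t\to0}\norm{u_t}_{k+1,\alpha}\le\norm{u_0}_{k+1,\alpha}.
\end{equation}

The norm of $X_T$ is monotone in $T$ and in $|u|$. By covering large balls with small ones we see that
\begin{equation}\label{e:cut}
\norm{\one_{(0,T]}u}_{X_\infty}\le C\norm u_{X_T}.
\end{equation}
We also need the bilinear estimate of Koch and Tataru \cite[Section 3]{KT}.

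\begin{theorem}\label{t:KT}
There is $C=C(d)$ such that $\norm{B(u,v)}_{X_T}\le C\norm u_{X_T}\norm v_{X_T}$ for all $0<T\le\infty$ and all measurable vector fields $u,v$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{p:compare}]
The first bound comes from the layering with $J=0$. For the second, let $E_m$ be the average over translations by $2^{-m}\Z^d$. Then $E_{m+1}=E_m\prod_i\frac12(1+T_i)$, where $T_i$ is translation by $2^{-m-1}e_i$. So $f_m=(E_m-E_{m+1})u_0$ has period $2^{-m}$, and $\norm{f_m}_\infty\le d\,2^m\Rinc$. For large $J$ the remainder $f_J=E_Ju_0$ obeys the same bound. Since $\norm f_{\BMO_r}\le Cr\norm f_\infty$, we get $\norm{f_m}_{\BMO_{2^{-n}}}\le C2^{m-n}\Rinc$.
\end{proof}

\section{Decay of H\"older norms}\label{s:decay}

In this section we show that the H\"older norm decreases whenever the $\Bes\infty$ norm is small. That this smallness prevents blowup for as long as it holds is known \cite{May}. Our tool is the two-point maximum principle of \cite{IL}, which has been applied to fluids in \cite{KNV,Ibdah}. We combine it with an upper bound on the distance between the two extremal points.

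\begin{lemma}\label{l:two}
Let $\theta\in C^2(\R^d)$ satisfy $\theta(x')-\theta(y')\le a|x'-y'|^\alpha$ for all $x',y'$, with equality at a pair $x,y$ at distance $r>0$. Then $\nabla\theta(x)=\nabla\theta(y)$, this vector has length $\alpha ar^{\alpha-1}$, and
\[
\Delta\theta(x)-\Delta\theta(y)\le-4\alpha(1-\alpha)ar^{\alpha-2}.
\]
\end{lemma}
\begin{proof}
The statements on the gradient are the first order conditions at the maximum. Put $e=(x-y)/r$. The second order condition along $(x+he,y-he)$ gives $\partial_e^2\theta(x)-\partial_e^2\theta(y)\le4\alpha(\alpha-1)ar^{\alpha-2}$. For $e'\perp e$, the condition along $(x+he',y+he')$ gives $\partial_{e'}^2\theta(x)-\partial_{e'}^2\theta(y)\le0$. Now sum over an orthonormal basis.
\end{proof}

\begin{proposition}\label{p:mono}
There is $\beta_0=\beta_0(k,\alpha,d)>0$ such that $\norm{u_t}_{k+1,\alpha}$ is nonincreasing for every periodic, mean zero solution with $u_0\in C^{k+1,\alpha}$ and $\sup_t\norm{u_t}_{\Bes\infty}\le\beta_0$.
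\end{proposition}
\begin{proof}
Constants here depend on $k,\alpha,d$. Put $n=k+1$ and $H=\norm{u_t}_{n,\alpha}$. For $t>0$ every term of $H$ is locally Lipschitz in time. By \eqref{e:t0} it suffices to show $H'\le0$ at the times where all terms are differentiable. A vanishing term has derivative zero at such a time, so we may ignore it.

For $|m|\le n$ the field $w=D^mu$ satisfies
\[
\partial_tw+u\cdot\nabla w-\Delta w=G_m,\qquad G_m=-[D^m,u\cdot\nabla]u-D^m\nabla p .
\]
The commutator is a sum of products of two derivatives of $\nabla u$, of total order $|m|-1$. Also $-\Delta p=\partial_iu_j\partial_ju_i$. The tame product estimate and Schauder's estimate therefore give $\norm{G_m}_{0,\alpha}\le C\norm{\nabla u}_\infty H$. Evaluating at a maximum of $|w|$, we find $\frac d{dt}\norm w_\infty\le\norm{G_m}_\infty$.

Now let $|m|=n$. As $w$ is smooth and periodic, $a_m=|w|_\alpha$ is attained at a pair $x,y$ at some distance $r_m>0$. Let $\theta$ be the component of $w$ in the direction of $w(x)-w(y)$. At other times $a_m\ge r_m^{-\alpha}(\theta(x)-\theta(y))$, with equality at the present time, so the two sides have the same derivative. Lemma \ref{l:two} gives
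\[
a_m'\le-4\alpha(1-\alpha)a_mr_m^{-2}+\alpha\norm{\nabla u}_\infty a_m+|G_m|_\alpha .
\]
Choose $m$ with $a_m$ largest. Every derivative of $u$ has mean zero, so $H\le Ca_m$. Adding our inequalities and dropping the other negative terms,
\begin{equation}\label{e:H}
H'\le-cHr_m^{-2}+C\norm{\nabla u}_\infty H .
\end{equation}

Let $\beta=\norm{u_t}_{\Bes\infty}$, and define $\ell$ by $\ell^{\,n+1+\alpha}=\beta/H$. The Littlewood-Paley block of $u$ at frequency $2^i$ is bounded by $C\min(2^i\beta,2^{-i(n+\alpha)}H)$. Summing over $i$ yields
\[
\norm{\nabla u}_\infty\le C\beta\ell^{-2},\qquad\norm{D^mu}_\infty\le CH\ell^\alpha .
\]
Then $a_mr_m^\alpha\le2\norm{D^mu}_\infty\le Ca_m\ell^\alpha$, that is, $r_m\le C\ell$. So \eqref{e:H} becomes $H'\le-(c-C\beta)H\ell^{-2}$, which is negative for small $\beta$.
\end{proof}

\section{Global existence}\label{s:global}

That a short period makes a flow effectively small is familiar from thin domains \cite{RS}. We use this at all the scales of a layering at once. Fix a layering, and put $L_{J+1}=0$ and $I_n=(L_{n+1}^2,L_n^2]$. Unless stated otherwise, constants in this section depend only on $d$. In particular they do not depend on the layering.

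Let $\cX$ be the Banach space of tuples $w=(w^0,\dots,w^J)$ of time dependent fields, where $w^m$ has period $L_m$ and mean zero. The norm is the least $M$ such that
\begin{alignat}{2}
\norm{w^m}_{X_{L_n^2}}&\le M2^{m-n}&\qquad&\text{for }m\le n\le J,\label{e:Xa}\\
\norm{w^m_t}_\infty&\le ML_m^{-1}e^{-t/L_m^2}&&\text{for }t\ge L_m^2 .\label{e:Xb}
\end{alignat}

\begin{lemma}\label{l:sum}
If $\norm w_\cX\le1$, then for all $0\le n\le J$ and $t>0$
\[
\sum_l\norm{\one_{I_n}w^l}_{X_{L_n^2}}\le C,\qquad\sqrt t\sum_l\norm{w^l_t}_\infty\le Ce^{-t/2}.
\]
\end{lemma}
\begin{proof}
By \eqref{e:Xa}, the terms with $l\le n$ in the first sum add up to at most $2$. If $l>n$ and $t\in I_n$, then $t\ge4^{l-n-1}L_l^2$. We bound the second part of the $X$ norm by the $L^2_tL^\infty_x$ norm and use \eqref{e:Xb}. This gives $\norm{\one_{I_n}w^l}_{X_{L_n^2}}\le C\exp(-4^{l-n-1}/2)$, which is summable. The second inequality follows from the first if $t\le1$, and from \eqref{e:Xb} and $L_l\le2^{-l}$ if $t>1$.
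\end{proof}

We assign each interaction to the coarser of the two layers involved:
\[
\cB(v,w)^m=B\Big(v^m,\sum_{l\ge m}w^l\Big)+B\Big(\sum_{l>m}v^l,\,w^m\Big).
\]
This field has period $L_m$ and mean zero, and $\sum_m\cB(v,w)^m=B(\sum_lv^l,\sum_lw^l)$.

\begin{lemma}\label{l:bilinear}
We have $\norm{\cB(v,w)}_\cX\le C\norm v_\cX\norm w_\cX$.
\end{lemma}
\begin{proof}
Assume $\norm v_\cX=\norm w_\cX=1$. The two terms of $\cB^m$ are handled alike, so consider $b=B(v^m,W)$ with $W=\sum_{l\ge m}w^l$. Let $n\ge m$. Up to time $L_n^2$ we have $b=\sum_{j\ge n}B(\one_{I_j}v^m,\one_{I_j}W)$. By Theorem \ref{t:KT}, \eqref{e:cut} and Lemma \ref{l:sum},
\[
\norm b_{X_{L_n^2}}\le C\sum_{j\ge n}\norm{v^m}_{X_{L_j^2}}\norm{\one_{I_j}W}_{X_{L_j^2}}\le C\sum_{j\ge n}2^{m-j}\le C2^{m-n}.
\]
This is \eqref{e:Xa}. In particular $\norm{b_T}_\infty\le C/L_m$ at $T=L_m^2$. For $s\ge T$, Lemma \ref{l:sum} gives $\norm{W_s}_\infty\le C/L_m$. Restarting Duhamel's formula at $T$ and using \eqref{e:gap} with $\ell=L_m$, we obtain for $t\ge T$
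\[
\norm{b_t}_\infty\le\frac C{L_m}e^{-4\pi^2(t-T)/T}+\frac C{L_m^2}\int_T^t\Big(\frac1{\sqrt{t-s}}+\frac1{L_m}\Big)e^{-4\pi^2(t-s)/T}e^{-s/T}\,ds .
\]
The right side is at most $CL_m^{-1}e^{-t/T}$, which is \eqref{e:Xb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose a layering for which the maximum $\mu$ in \eqref{e:rey} is less than $R_0$. By \eqref{e:gap}, the tuple $h=(\heat tf_m)_m$ has $\norm h_\cX\le C\mu$. For small $R_0$, Lemma \ref{l:bilinear} shows that the Picard iterates for $w=h+\cB(w,w)$ stay in a ball of radius $C\mu$ and converge in $\cX$.

The sums $u^{(i)}$ of their components are the Picard iterates for \eqref{e:mild}. By Lemma \ref{l:sum} they satisfy $\sqrt t\norm{u^{(i)}_t}_\infty\le C\mu$. So \eqref{e:Binf} gives
\[
\sup_t\norm{u_t^{(i+1)}}_\infty\le\norm{u_0}_\infty+C\mu\sup_t\norm{u_t^{(i)}}_\infty ,
\]
and all iterates are bounded by $2\norm{u_0}_\infty$. Hence $u=\sum_mw^m$ is the bounded mild solution. It is global, and
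\begin{equation}\label{e:uinf}
\norm{u_t}_\infty\le C\mu\,t^{-1/2}e^{-t/2}.
\end{equation}
Next, $\heat su_t$ is the sum of the components of $h+\cB(\one_{(0,t]}w,w)$ at time $t+s$. This tuple has norm at most $C\mu$, so $\sqrt s\norm{\heat su_t}_\infty\le C\mu$ by Lemma \ref{l:sum}. Letting $\mu$ decrease to $\Rey(u_0)$ proves (1).

If $CR_1\le\beta_0$, monotonicity follows from Proposition \ref{p:mono}. For the rate, let $N(t)=\sup_{s\le t}e^{4\pi^2s}\norm{u_s}_{k+1,\alpha}$. We have $\norm{u\otimes u}_{k+1,\alpha}\le C'\norm u_\infty\norm u_{k+1,\alpha}$ with $C'=C'(k,\alpha,d)$. The integral $\int_0^t((t-s)^{-1/2}+1)s^{-1/2}e^{-s/2}\,ds$ is bounded in $t$. So \eqref{e:gap} and \eqref{e:uinf} give $N(t)\le C\norm{u_0}_{k+1,\alpha}+CC'\mu N(t)$. For small $R_1$ this is \eqref{e:rate}.
\end{proof}

\begin{remark}\label{r:force}
Let $F$ be a smooth, periodic, mean zero force supported in $t\le1$. It adds $\int_0^t\heat{(t-s)}\lhp F_s\,ds$ to $h^0$. This term is bounded by $C_\alpha e^{-t}\int\norm{F_s}_{0,\alpha}\,ds$, and since $L_n\le2^{-n}$ it changes $\norm h_\cX$ by at most $C_\alpha\int\norm{F_s}_{0,\alpha}\,ds$. Global existence therefore persists when this integral is small.
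\end{remark}

\section{Optimality}\label{s:sharp}

Theorem \ref{t:sharp} rests on the fact that $\epsilon$-small data can imitate any finite dimensional family of data.

\begin{proposition}\label{p:reach}
Let $\cK$ be a compact subset of a finite dimensional space of divergence free, mean zero trigonometric polynomials, and let $\epsilon>0$. There are $\tau\in(0,\epsilon)$ and an affine map $v\mapsto u_0(v)$ such that, for all $v\in\cK$, the field $u_0(v)$ is $\epsilon$-small and $\norm{S_\tau u_0(v)-v}_\infty<\epsilon$.
\end{proposition}

The pairs of waves below are those of Bourgain and Pavlovi\'c \cite{BP}, and the way we chain them is borrowed from control theory \cite{AS}. Closely related cascades appear in \cite{Palasek,CLY}. Palasek \cite{Palasek} anticipated that such a cascade could reach general solutions.

Take orthogonal nonzero vectors $\eta,b\in\Z^d$ and a phase $\phi$. Set $e=\eta+b$ and $\xi=|b|^2\eta-|\eta|^2b$, so that $e\cdot\xi=0$. For large integers $N$, let $e_N=e+O(1/N)$ be the projection of $e$ onto $(N\xi+\eta)^\perp$, and define
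\begin{gather*}
F_N=Ne\cos(2\pi N\xi\cdot x),\qquad G_N=Ne_N\cos(2\pi(N\xi+\eta)\cdot x+\phi),\\
z=\frac{|\eta|^2}{4\pi|\xi|^2}\,b\sin(2\pi\eta\cdot x+\phi).
\end{gather*}

\begin{lemma}\label{l:step}
If $\sigma>0$ is small enough, depending on $\eta$ and $b$, then
\[
\norm{S_{1/N}(y+\sigma F_N+\rho G_N)-y-\sigma\rho z}_\infty\to0\qquad\text{as }N\to\infty,
\]
uniformly for $|\rho|\le\sigma$ and for $y$ in compact sets of continuous periodic fields.
\end{lemma}
\begin{proof}
Let $h=\heat t(\sigma F_N+\rho G_N)$, so that $\norm{h_t}_\infty\le C\sigma Ne^{-N^2t}$. Neither wave interacts with itself. Moreover $e\cdot(N\xi+\eta)=|\eta|^2$ and $e_N\cdot N\xi=-|\eta|^2+O(1/N)$. Hence
\[
h\cdot\nabla h=-\sigma\rho\,e^{-\kappa t}\big(2\pi N^2|\eta|^2\,e\sin(2\pi\eta\cdot x+\phi)+O(N)\big),
\]
where $\kappa=8\pi^2N^2|\xi|^2+O(N)$, and the error consists of two Fourier modes with coefficients $O(N)$. The projection $\lhp$ replaces $e$ by $b$ in the main term. Integrating in time, we see that $B(h,h)$ is bounded uniformly in $N$ and $t$, and that $B(h,h)_{1/N}\to\sigma\rho z$.

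Write the solution as $h+w$. Then
\[
w=\heat ty+B(h,h)+B(h,w)+B(w,h)+B(w,w).
\]
As $Ne^{-N^2s}\le s^{-1/2}$, \eqref{e:Binf} shows that $M(t)=\sup_{s\le t}\norm{w_s}_\infty$ obeys $M\le C_1+C\sigma M+C\sqrt t\,M^2$. If $C\sigma\le\frac12$ and $N$ is large, a continuity argument gives existence up to $t=1/N$, with $M\le4C_1$. At that time \eqref{e:Binf} bounds the last three terms by $O(N^{-1/2})$, while $h\to0$ and $\heat ty\to y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reach}]
Choose linearly independent fields $z^1,\dots,z^I$ of the form above whose span contains $\cK$, and write $v=\sum_ic_i(v)z^i$. List each $z^i$ exactly $J$ times, as $z_1,\dots,z_{IJ}$. Put $\sigma=J^{-1/2}\log J$, and $\rho_j=c_i(v)/(J\sigma)$ when $z_j=z^i$. Then $\sum_j\sigma\rho_jz_j=v$. For large $J$ we have $|\rho_j|\le\sigma$, and Lemma \ref{l:step} applies. Let $W_j=\sigma F_{N_j}+\rho_jG_{N_j}$ be the pair of waves attached to $z_j$.

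We claim the following for each $n\le IJ$. Given a continuous family $y=y(v)$ of continuous periodic fields and $\epsilon>0$, there are $\tau<\epsilon$ and large powers of two $N_1<\dots<N_n$ such that
\[
\Big\lVert S_\tau\Big(y+\sum_{j\le n}W_j\Big)-y-\sum_{j\le n}\sigma\rho_jz_j\Big\rVert_\infty<\epsilon\qquad\text{on }\cK .
\]
This is trivial for $n=0$. For the inductive step, apply the claim for $n-1$ to $y+\sigma\rho_nz_n$, obtaining $\tau'$ and $N_1,\dots,N_{n-1}$. By Lemma \ref{l:step},
\[
S_{1/N_n}\Big(y+\sum_{j\le n}W_j\Big)\to y+\sigma\rho_nz_n+\sum_{j<n}W_j
\]
uniformly on $\cK$ as $N_n\to\infty$. The limits form a compact subset of the open domain of $S_{\tau'}$. So the claim holds with $\tau=\tau'+1/N_n$ for large $N_n$.

Take $y=0$ and $n=IJ$, and let $u_0=f+g$ with $f=\sigma\sum F_{N_j}$ and $g=\sum\rho_jG_{N_j}$. The frequencies are lacunary, and $F_{N_j}$ has period $1/N_j$. Hence, with $C$ independent of $J$,
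\[
\norm{u_0}_{\Bes q}\le C\sigma J^{1/q},\quad\Rinc(f)\le C\sigma,\quad\norm g_{\BMO}\le C\Big(\sum_j\rho_j^2\Big)^{1/2}\le\frac C{\log J}.
\]
All three tend to zero as $J\to\infty$, because $q>2$.
\end{proof}

Combining Proposition \ref{p:reach} with the continuity of $S_t$ gives the following. If $v$ is a smooth, periodic, mean zero solution on $[0,t_1]$ and $0<t_0<t_1$, then there are $\epsilon$-small data and an arbitrarily small $\tau$ for which
\begin{equation}\label{e:shadow}
\sup_{t_0\le t\le t_1}\norm{u_{\tau+t}-v_t}_{k+1,\alpha}\quad\text{is as small as we please.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(1) There is a smooth solution of the Euler equations on the two dimensional torus whose vorticity gradient is unbounded in time \cite{Denisov}. On bounded time intervals it is the limit in every $C^j$ of the viscous solutions with the same data \cite{EM}. Rescale a viscous solution to $\nu=1$, and extend it trivially to $d$ dimensions. We get a solution $v$ with $\norm{v_{t_1}}_{k+1,\alpha}>\epsilon^{-1}\norm{v_{t_0}}_{k+1,\alpha}$ for some $0<t_0<t_1$. Now apply \eqref{e:shadow}.

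(2) By \cite{OpenAI}, in the form of \cite[Corollary 1.3]{LR}, there is a force in $C_c^\infty(\R^3\times(0,\infty))$ for which the forced equations have a smooth solution on $\R^3\times[0,1)$, with velocity and pressure supported in a fixed compact set, and with velocity unbounded as $t\uparrow1$. We rescale it into a period cell, extend it periodically, and move the origin of time close to the singularity. This gives a mean zero solution $\bar v$ on $[0,\delta)$ that blows up at time $\delta$. Its force $\bar F$ is smooth and is bounded in $C^{k,\alpha}$ independently of $\delta$. By changing $\bar F$ only after time $\delta$, we may assume that it has mean zero and vanishes for $t\ge2\delta$. Fix $\delta<\epsilon/3$ so small that $\int_0^{2\delta}\norm{\bar F_t}_{k,\alpha}\,dt<\epsilon/2$.

The unforced solution $v_t=S_t\bar v_0$ satisfies $\norm{v_t-\bar v_t}_{k+1,\alpha}\le C_\delta t$ for small $t$. Given a small $T$, \eqref{e:shadow} provides $\epsilon$-small data such that $w_t=u_{\tau+t}-\bar v_t$ has $\norm{w_t}_{k+1,\alpha}\le2C_\delta T$ on $[T/2,T]$. Let $\chi$ be a smooth function equal to $1$ for $t\le T/2$ and to $0$ for $t\ge T$, with $|\chi'|\le C/T$. Then $\chi u_{\tau+t}+(1-\chi)\bar v_t$ solves the equations on $[-\tau,\delta)$ with force
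\[
\chi'w-\chi(1-\chi)\,w\cdot\nabla w+(1-\chi)\bar F ,
\]
and it blows up. The first two terms are supported in $[T/2,T]$, and are bounded in $C^{k,\alpha}$ independently of $T$. It remains to take $T$ and $\tau$ small.

(3) Let $v^\theta$ and $\delta'$ be as in Proposition \ref{p:robust} below. A high Fej\'er mean moves the whole family by less than $\delta'/2$ into a finite dimensional space of trigonometric polynomials. Proposition \ref{p:reach} then gives $\epsilon$-small data $u_0^\theta$, affine in $\theta$, with $\norm{S_\tau u_0^\theta-v^\theta}_\infty<\delta'$. By Proposition \ref{p:robust}, one of these solutions blows up.
\end{proof}

\appendix
\section{Persistence of self-similar blowup}\label{s:robust}

Here we show that a singularity as in (H) can be placed on the torus and has finite codimension there. The topological argument is of the kind used in \cite{MZ}.

\begin{proposition}\label{p:robust}
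Assume \textup{(H)}. There are a closed ball $D$ in a finite dimensional space, a number $\delta'>0$, and an affine family $(v^\theta)_{\theta\in D}$ of smooth, divergence free, mean zero fields of period $1$, with the following property. Let $\tilde v^\theta$ be continuous divergence free fields of period $1$, depending continuously on $\theta$ in $L^\infty$, with $\norm{\tilde v^\theta-v^\theta}_\infty<\delta'$. Then for some $\theta$ the solution with data $\tilde v^\theta$ becomes unbounded in finite time.
\end{proposition}
\begin{proof}
By scaling we may replace the period $1$ by a large period $\ell$. All norms are those of $L^\infty(\R^d)$. Put $\tau=1-\lambda^{-2}$, write $U_t=U(\cdot,t-1)$ for $0\le t\le\tau$, and let $V=U_0$. Uniqueness and self-similarity give $V\neq0$. With $\cD v(x)=\lambda^{-1}Qv(\lambda^{-1}Q^{-1}x)$, the field $V$ is a fixed point of $\Phi=\cD S_\tau$, and $\Phi^n=\cD^nS_{1-\lambda^{-2n}}$.

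Suppose a weight satisfies $\omega(x)\le(1+|x-y|)^{1/2}\omega(y)$. The kernel bounds of Section \ref{s:mild} give, for $t\le1$,
\begin{equation}\label{e:weight}
\norm{\omega\heat tf}\le C\norm{\omega f},\quad
\norm{\omega B(a,b)_t}\le C\int_0^t\frac{\norm{\omega|a_s||b_s|}}{\sqrt{t-s}}\,ds .
\end{equation}
So if $\omega,a,b,z$ are bounded and $z=h+B(a,z)+B(z,b)$, Gronwall's lemma gives
\begin{equation}\label{e:gron}
\sup_t\norm{\omega z_t}\le C\sup_t\norm{\omega h_t},
\end{equation}
where $C$ depends only on $d$ and the bounds for $a$ and $b$.

\emph{Step 1: the linearization.} For any $w\in L^\infty$, let $z=\heat tw+B(U,z)+B(z,U)$ and $Aw=\cD z_\tau$. Write $A=A_0+K$ with $A_0=\cD\heat\tau$, so that $\norm{A_0}\le\lambda^{-1}$. The field $Kw$ is divergence free, and its $C^{0,1/2}$ norm is at most $C\norm w$. Using the weights $(1+|x|)^{\pm1/2}$ and the decay of $U$, we find
\[
\norm{(1+|x|)^{1/2}Kw}\le C\norm w,\qquad\norm{Kw}\le C\norm{(1+|x|)^{-1/2}w}.
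\]
In particular $K$ is compact. Replacing $(\lambda,Q)$ by $(\lambda^j,Q^j)$ replaces $A$ and $A_0$ by their $j$th powers. So $K_j=A^j-A_0^j$ has the same properties, with constants depending on $j$.

The spectrum of $A$ in $|\mu|>\lambda^{-1}$ thus consists of isolated eigenvalues of finite multiplicity. Choose $\rho\in(\lambda^{-1/2},1)$ different from all their moduli. Let $P$ be the spectral projection for $|\mu|>\rho$, and let $Y$ be its real, finite dimensional range. Since $\norm{(A|_Y)^{-j}}\norm{A_0^j}\to0$, we have
\[
P=\lim_j(A|_Y)^{-j}PK_j\ \text{ in norm},\qquad\theta=\lim_jK_j(A|_Y)^{-j}\theta\quad(\theta\in Y).
\]
The first identity shows that
\[
\gamma(r)=\sup\{\norm{Pw}:\norm w\le1,\ w=0\text{ on }|x|<r\}\to0\quad\text{as }r\to\infty .
\]
The second shows that the elements of $Y$ are continuous, divergence free and zero at infinity. Replacing $\lambda,Q,\rho$ by high powers, we may also assume
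\begin{equation}\label{e:split}
\norm{A(1-P)}\le\rho/2,\qquad\norm{A\theta}\ge2\rho\norm\theta\quad(\theta\in Y).
\end{equation}

\emph{Step 2: one period of the nonlinear flow.} Let $\Gamma_n=\ell\lambda^nQ^n\Z^d$, and let $\Omega_n$ be its cubic cell centered at the origin. Let $\Pi_n$ restrict a function to $\Omega_n$ and extend it $\Gamma_n$-periodically. Suppose $v_n$ is continuous and $\Gamma_n$-periodic, and put $w_n=v_n-\Pi_nV$. We claim that if $\norm{w_n}$ is small and $\ell$ is large, then $v_{n+1}=\Phi(v_n)$ is defined and
\begin{equation}\label{e:onestep}
\norm{w_{n+1}-\Pi_{n+1}Aw_n}\le C\big(\norm{w_n}^2+\epsilon_n\big),\qquad\epsilon_n=(\ell\lambda^n)^{-1/2}.
\end{equation}

Take $\omega=(1+\operatorname{dist}(x,\Omega_n))^{-1/2}$. Within distance $\ell\lambda^n/4$ of $\Omega_n$ we have $|\Pi_nU-U|\le C\epsilon_n^2$, and elsewhere $\omega\le C\epsilon_n$. So $\norm{\omega(\Pi_nU_t-U_t)}\le C\epsilon_n$. Let $u_t=S_tv_n$ and $y=u-U$, so that $y=\heat t(v_n-V)+B(u,y)+B(y,U)$. As long as $|u|\le\sup_{[0,\tau]}\norm{U_t}+1$, \eqref{e:gron} gives $\norm{\omega y_t}\le C(\norm{w_n}+\epsilon_n)$. By periodicity,
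\[
\norm{u_t-\Pi_nU_t}\le C(\norm{w_n}+\epsilon_n).
\]
A continuity argument extends this to all of $[0,\tau]$. It follows that $\norm{\omega|y_t|^2}\le C(\norm{w_n}^2+\epsilon_n)$. With $z$ as in Step 1 for $w=w_n$,
\[
y-z=\heat t(\Pi_nV-V)+B(y,y)+B(U,y-z)+B(y-z,U).
\]
So \eqref{e:weight} and \eqref{e:gron} bound $|y_\tau-z_\tau|$ on $\Omega_n$ by $C(\norm{w_n}^2+\epsilon_n)$. Applying $\cD$ gives \eqref{e:onestep}.

\emph{Step 3: the family.} Let $M=2+4\norm A/\rho$ and $\kappa=1/(8+8\norm P)$. Since $\lambda^{-1/2}<\rho<1$, we can fix a small $\delta$ with $M\delta<\norm V/4$ such that, for all large $\ell$, the right side of \eqref{e:onestep} is at most $\kappa\delta\rho^{n+1}$ whenever $\norm{w_n}\le M\delta\rho^n$.

A continuous divergence free field $w$ that vanishes at infinity is a uniform limit of smooth, compactly supported, divergence free fields. Indeed, after mollifying,
\[
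w_i=\partial_j\psi_{ij},\qquad\psi_{ij}=\int_0^1t^{d-2}\big(x_jw_i(tx)-x_iw_j(tx)\big)\,dt=o(|x|),
\]
and we can cut off the antisymmetric potential $\psi$. Choose such approximations $V'$ and $\theta'$, the latter linear in $\theta\in Y$, with $\norm{V'-V}\le\kappa\delta$ and $\norm{\theta'-\theta}\le\kappa\norm\theta$. Then take $\ell$ so large that their supports lie inside $\Omega_0$, that $2M\gamma(\ell/2)\le1/8$, and that $\norm{\Pi_0V}\ge\norm V/2$. Let $D$ be the unit ball of $Y$, and set
\[
v^\theta=\Pi_0(V'+\delta\theta'),\qquad\delta'=\kappa\delta .
\]
These fields have mean zero, since compactly supported divergence free fields have integral zero.

\emph{Step 4: the choice of $\theta$.} Let $v_n=\Phi^n(\tilde v^\theta)$, $p_n=Pw_n/(\delta\rho^n)$ and $T=A|_Y/\rho$. We have $\norm{w_0-\delta\Pi_0\theta}\le3\kappa\delta$. Hence $\norm{w_0}\le M\delta$, and $r_{-1}=p_0-\theta$ has norm at most $\frac12$. Suppose that $\norm{w_n}\le M\delta\rho^n$ and $\norm{p_n}\le1$. By \eqref{e:split}, $\norm{Aw_n}\le\frac34M\delta\rho^{n+1}$. Then \eqref{e:onestep} gives $\norm{w_{n+1}}\le M\delta\rho^{n+1}$, and $r_n=p_{n+1}-Tp_n$ satisfies
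\[
\norm{r_n}\le\kappa\norm P+2M\gamma(\ell/2)\le\tfrac12 .
\]
By induction, $r_n$ is defined and continuous on the closed set $D_n$ of those $\theta\in D$ with $\norm{p_0},\dots,\norm{p_n}\le1$. Extend it continuously to $D$ with the same bound. Since $\norm{T^{-1}}\le\frac12$, the map
\[
\theta\mapsto-\sum_{n\ge-1}T^{-n-1}r_n(\theta)
\]
sends $D$ continuously into itself, and has a fixed point by Brouwer's theorem. At this point we find inductively that $p_n=-\sum_{j\ge n}T^{n-j-1}r_j$ has norm at most $\frac12$, so that $\theta\in D_n$ for all $n$. Therefore $\norm{v_n}\ge\norm V/4$ for all $n$. The solution with data $\tilde v^\theta$ then has norm at least $\lambda^n\norm V/4$ at time $1-\lambda^{-2n}$.
\end{proof}

\section{A critical space outside \texorpdfstring{$\BMO$}{BMO-1}}\label{s:space}

We use Fourier majorants, as in \cite{LJS}, together with the analyticity weight $e^{-\sqrt t|\xi|}$ of \cite{Lem}. The new point is to take as majorants arbitrary measures invariant under one dilation.

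\begin{proof}[Proof of Theorem \ref{t:space}]
Call a positive Radon measure $m$ on $\R^d\setminus\{0\}$ \emph{dyadic} if it is invariant under $\xi\mapsto2\xi$. All annuli $r\le|\xi|<2r$ then have the same mass, which we denote by $[m]$. Let $Z$ consist of the distributions $u_0=\int e^{ix\cdot\xi}\,\hat u_0(d\xi)$ with $|\hat u_0|\le|\xi|m$ for some dyadic $m$, normed by the infimum of $[m]$. It is complete because majorants can be summed, and it has the stated invariances. The field $\sum_{j\ge0}2^j\cos(2^jx_1)e_2$ belongs to $Z$. It is not in $\BMO$, since its heat extension is not locally square integrable up to $t=0$.

Similarly, let $\mathcal Z$ be the Banach space of measurable paths with $|\hat u_t|\le e^{-\sqrt t|\xi|}|\xi|m$ for all $t>0$, normed by the infimum of $[m]$. Then $\norm{\heat tu_0}_{\mathcal Z}\le C\norm{u_0}_Z$ and $\sqrt t\norm{u_t}_\infty\le C\norm u_{\mathcal Z}$. We show that $B$, with the time integral taken on the Fourier side, is bounded on $\mathcal Z$.

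Let $\xi=\eta+\zeta\neq0$ and $\Sigma=|\eta|+|\zeta|$. The frequency $\xi=0$ is removed by the divergence. Since $(\sqrt t-\sqrt s)|\xi|\le\frac12(t-s)|\xi|^2+\frac12$, we have
\[
e^{\sqrt t|\xi|}\int_0^te^{-(t-s)|\xi|^2-\sqrt s\,\Sigma}\,ds\le C\int_0^te^{-\frac12(t-s)|\xi|^2-\sqrt s(\Sigma-|\xi|)}\,ds\le\frac C{\Sigma^2}.
\]
In the last step we used that one of $|\xi|$ and $\Sigma-|\xi|$ is at least $\Sigma/2$. So if $u,v$ have majorants $m,m'$, then $B(u,v)$ has majorant $Cm''$, where $m''$ is the image under addition of the measure $|\eta||\zeta|\Sigma^{-2}\,m\otimes m'$ on $\{\eta+\zeta\ne0\}$.

This measure is invariant under $(\eta,\zeta)\mapsto(2\eta,2\zeta)$. Hence $m''$ is dyadic, and $[m'']$ is the mass of the fundamental domain $1\le|\eta+\zeta|<2$. We may compute the mass on the fundamental domain $1\le\max(|\eta|,|\zeta|)<2$ instead. As $\int_{|\zeta|<2}|\zeta|\,dm'\le C[m']$, this gives $[m'']\le C[m][m']$.

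For small data the contraction principle now solves \eqref{e:mild} in $\mathcal Z$, analytically in $u_0$. From each positive time onward the solution is a bounded mild solution, so it is smooth. It converges to $u_0$ in the sense of distributions, by dominated convergence.
\end{proof}

\end{document}
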